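\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brt}{\operatorname{Br}_{\mathrm{top}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\wt}{\operatorname{wt}}

\title[Topological Brauer groups of moduli spaces of sheaves]{On the topological Brauer groups of moduli spaces of sheaves and of the known hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

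\begin{abstract}
  Let $N_v^s$ be the moduli space of stable sheaves on a K3 surface with Mukai vector $v$ of positive square, or the Albanese fiber of such a space for an abelian surface. Leaving one case aside, we prove that the torsion subgroup of $H^3(N_v^s;\Z)$ is cyclic and that its order is the divisibility of $v$. We also prove that the third integral cohomology is torsion free for every hyper-K\"ahler manifold of known deformation type, which answers a question of Hartlieb and Verni. As an application, the projective manifolds of these types have divisible Brauer groups.
\end{abstract}

\maketitle


\section{Introduction}
\label{Intro}

Let $X$ be a smooth complex variety or a compact complex manifold. The \emph{topological Brauer group} $\Brt(X)$ is the torsion subgroup of $H^3(X;\Z)$, which is dual to the torsion subgroup of $H_2(X;\Z)$. For a variety, it is the quotient of the Brauer group $\Br(X)$ by its maximal divisible subgroup. Artin and Mumford \cite{AM72} showed that it is a stable birational invariant of smooth projective varieties.

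A \emph{hyper-K\"ahler manifold} is a simply-connected compact K\"ahler manifold whose holomorphic $2$-forms are spanned by a symplectic form. The known examples are the deformations of the Hilbert schemes of points on a K3 surface, of the generalized Kummer varieties $\Kum_{n-1}$ of dimension $2n-2$ \cite{Be83}, and of O'Grady's manifolds OG10 and OG6 \cite{O99,O03}. It is a folklore expectation that their topological Brauer groups vanish (see \cite{HV25}), so that every Brauer class comes from the second rational cohomology. Markman \cite{Mar07} proved that the Hilbert schemes of points on K3 and abelian surfaces have torsion free cohomology, and Kapfer and Menet \cite{KM18} proved the same for $\Kum_2$. Hartlieb and Verni \cite{HV25} showed that $\Brt(\Kum_{n-1})$ is killed by $\gcd(8,n)$ for $n\ne 6$ and by $6$ for $n=6$. This settles the case of odd $n$, and they asked whether the group also vanishes for even $n$ \cite[Question 1.4]{HV25}. They note that it is unknown for O'Grady's manifolds as well. The vanishing for even $n$ has since appeared as a hypothesis in the study of Enriques manifolds \cite{FRTV26}. Fu, Huang and Li \cite[Appendix A]{FHL26} excluded $p$-torsion in the cohomology of the known examples for large primes $p$.

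All these manifolds arise from moduli spaces of sheaves. Over a curve of genus at least $3$, Balaji, Biswas, Gabber and Nagaraj \cite{BBGN07} proved that the Brauer group of the moduli space of stable bundles with fixed determinant is generated by the obstruction to a universal bundle, and that its order is the greatest common divisor of the rank and the degree. Over a K3 surface, the obstruction class was studied by Mattei and Meinsma \cite{MM24} for primitive Mukai vectors. For non-primitive Mukai vectors on K3 and abelian surfaces, Perego and Rapagnetta \cite{PR23,PR24} determined the fundamental groups and the second integral cohomology of the moduli spaces.

In this paper, we determine the torsion in the next degree. We need some notation. Let $S$ be a complex projective K3 or abelian surface, and let
\[
  v=mw,\qquad w^2=2k,\qquad m,k\ge 1,
\]
where $w$ is a primitive Mukai vector, either of positive rank or of rank zero with effective first Chern class. Let $M_v$ be the moduli space of sheaves with Mukai vector $v$ which are semistable for a $v$-generic polarization. We put $N_v=M_v$ if $S$ is a K3 surface. If $S$ is abelian, $N_v$ denotes a fiber of the Albanese map of $M_v$, which records the determinant of a sheaf and the sum in $S$ of its second Chern class. For example, $N_{(1,0,-n)}=\Kum_{n-1}$. We write $M_v^s$ and $N_v^s$ for the loci of stable sheaves, and $\tau\in H^3(N_v^s;\Z)$ for the topological obstruction to a universal sheaf (see Section \ref{Stack}). Our first result is the following.

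\begin{theorem}
  \label{main1}
  For $(m,k)\ne(2,1)$, there is an isomorphism
  \[
    \Brt(N_v^s)\cong\Z/m,
  \]
  and $\tau$ is a generator. In particular, $\Brt(\Kum_{n-1})=0$ for all $n$.
\end{theorem}

Next, we turn to $(m,k)=(2,1)$, where O'Grady's manifolds are resolutions of $N_v$. We show that the obstruction class does not extend to these resolutions, and we obtain the following.

\begin{theorem}
  \label{main2}
  If $X$ is a hyper-K\"ahler manifold of type $K3^{[n]}$, $\Kum_n$, $\mathrm{OG10}$ or $\mathrm{OG6}$, then $H^3(X;\Z)$ is torsion free.
\end{theorem}

The first of the four cases is Markman's theorem, which we use in the proof. We make no claim about hyper-K\"ahler manifolds of other types, if any exist. The Hurewicz theorem and the exact sequence \eqref{Kummer} below give a corollary.

\begin{corollary}
  For $X$ as in Theorem \ref{main2}, we have $\pi_2(X)\cong\Z^{b_2(X)}$. If $X$ is projective of Picard number $\rho$, then $\Br(X)\cong(\Q/\Z)^{b_2(X)-\rho}$.
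\end{corollary}

Our method is taken from Minowa's work \cite{Mi23} on gauge groups. There, the cohomology of $B\mathcal{G}_{\overline{k}}(S^2,SO(n))$ for $n=3,4$ is studied through the homotopy fibration
\[
  BS^1\to B\mathcal{G}_k(S^2,Spin^c(n))\to B\mathcal{G}_{\overline{k}}(S^2,SO(n)).
\]
The total space is torsion free, and so the torsion in the third cohomology of the base is decided by restricting classes of degree two to $BS^1$. An argument of this kind for the unitary gauge groups over a Riemann surface goes back to Atiyah and Bott \cite[Section 9]{AB83}. We apply it to the $BS^1$-fibration from the moduli stack to the moduli space. The new step is to control the total space, which we do by comparing it with a Hilbert scheme of fewer points by means of the Abel-Jacobi maps of the curves in a linear system.

The remaining sections are arranged in the following way. Section \ref{Stack} introduces the $BS^1$-fibration and computes the order of $\tau$. Section \ref{Jac} carries out the comparison with Hilbert schemes. Section \ref{Tor} proves Theorem \ref{main1}. Finally, Section \ref{OG} proves Theorem \ref{main2} and extends Theorem \ref{main1} to $(m,k)=(2,1)$ for K3 surfaces. We do not compute $\Brt(N_v^s)$ for $(m,k)=(2,1)$ on abelian surfaces.


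\section{Cohomology of the moduli stacks}
\label{Stack}

This section defines $\tau$ and computes its order. We begin with some standard facts on the Brauer group of a smooth variety $U$, for which we refer to \cite{CS21}. For $y\in H^2(U;\Q)$, let $\overline{y}\in H^2(U;\Q/\Z)$ be its reduction. The Bockstein homomorphism
\[
  \beta\colon H^2(U;\Q/\Z)\to H^3(U;\Z)
\]
has image $\Brt(U)$. Its kernel consists of the classes $\overline{y}$ and is the maximal divisible subgroup. There is a natural exact sequence
\begin{equation}
  \label{Kummer}
  0\to\Pic(U)\otimes\Q/\Z\to H^2(U;\Q/\Z)\to\Br(U)\to 0,
\end{equation}
and we write $[x]\in\Br(U)$ for the image of $x$. The restriction of $\Br(U)$ to a dense open subset is injective, and it is bijective if the complement has codimension at least $2$. The Brauer group does not change on passing to the projectivization of a vector bundle, and it vanishes for a smooth projective rational variety.

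\begin{lemma}
  \label{open}
  Let $V$ be a dense open subset of a smooth variety $U$.
  \begin{enumerate}
    \item If $x\in H^2(U;\Q/\Z)$ vanishes on $V$, then $\beta(x)=0$.
    \item A class $x\in H^2(V;\Q/\Z)$ extends to $U$ if and only if $[x]$ does.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For any coefficient group $R$, the group $H^2(U,V;R)$ is a sum of copies of $R$ indexed by the divisorial components of $U-V$. Hence the class in (1) is the reduction of a rational class. The second statement follows from \eqref{Kummer}, since $\Pic(U)\to\Pic(V)$ is surjective.
\end{proof}

The space $M_v^s$ is the quotient of an open subset of a Quot scheme by a free action of $PGL_N$, and the stack of stable sheaves is the quotient stack by $GL_N$. By the homotopy type of a quotient stack we mean that of the Borel construction. For a smooth variety $U$ with a morphism to $M_v^s$, let $\mathcal{U}\to U$ be the pullback of the stack. This is a $\mathbb{G}_m$-gerbe. Its class $\alpha\in\Br(U)$ vanishes if and only if the morphism is induced by a family of sheaves over $U$. The central extension $\mathbb{G}_m\to GL_N\to PGL_N$ yields a principal homotopy fibration
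\begin{equation}
  \label{fibration}
  BS^1\to\mathcal{U}\xrightarrow{\pi}U.
\end{equation}
The restriction of $y\in H^2(\mathcal{U};R)$ to $H^2(BS^1;R)=R$ is called the \emph{weight} of $y$ and denoted by $\wt(y)$. We define $\tau\in H^3(U;\Z)$ to be the transgression of the generator of $H^2(BS^1;\Z)$. The classes $\alpha$ and $\tau$ are natural in $U$, and we omit $U$ from the notation. The Serre spectral sequence of \eqref{fibration} gives

\begin{lemma}
  \label{weight}
  For every abelian group $R$, there is an exact sequence
  \[
    0\to H^2(U;R)\xrightarrow{\pi^*}H^2(\mathcal{U};R)\xrightarrow{\wt}R\to H^3(U;R)\xrightarrow{\pi^*}H^3(\mathcal{U};R).
  \]
  For $R=\Z$, the image of $1\in R$ is $\tau$.
\end{lemma}

We recall the deformation theorem of Perego and Rapagnetta \cite[Theorem 1.7 and its proof]{PR23}; see \cite{Y01} for $m=1$.

\begin{proposition}
  \label{deform}
  The space $N_v$ is an irreducible normal projective variety with smooth locus $N_v^s$. Two such varieties with the same $(m,k)$, both over K3 surfaces or both over abelian surfaces, are connected by a finite chain of the following operations:
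  \begin{enumerate}
    \item locally trivial deformations induced by deformations of the polarized surface and the Mukai vector;
    \item isomorphisms induced by changes of polarization, tensor products with line bundles, and Fourier-Mukai transforms, possibly composed with the dual.
  \end{enumerate}
\end{proposition}

\noindent
A proper locally trivial family is a topological fiber bundle, compatibly with the smooth loci. Moreover, each operation above is defined on the stacks and acts on scalar automorphisms by the identity or the inversion. Hence the topological space $N_v^s$ together with $\pm\tau$ depends only on $(m,k)$ and on whether $S$ is K3 or abelian.

We may therefore choose a convenient model. From now on, we assume that $\NS(S)$ is generated by $H=\OO_S(C_0)$, where $C_0$ is a smooth ample curve with $C_0^2=2k$, so that $C_0$ has genus $k+1$. Such K3 and abelian surfaces exist for all $k$. We put $L=H^{\otimes m}$ and
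\begin{equation}
  \label{model}
  v=(0,mH,\chi),\qquad\chi=d-m^2k,\qquad\text{where}\quad m\mid d\quad\text{and}\quad 2\le d\le m^2k-1.
\end{equation}
The integer $d$ will be specified later. The general member of $|L|$ is a smooth connected curve of genus $m^2k+1$, and a line bundle of degree $d$ on it has Mukai vector $v$. Note that $\chi\ne 0$, and that $r=\dim|L|$ equals $m^2k+1$ for a K3 surface and $m^2k-1$ for an abelian surface. In particular, $d\le r$.

Let $P\subset M_v$ be the locus of sheaves with determinant $L$, and let $P^s$ be its stable part. If $S$ is a K3 surface, then $P=N_v$. If $S$ is abelian, let $\sigma\colon P\to S$ send $F$ to the sum of the zero-cycle $c_1(L)^2-c_2(F)$. We take $N_v=\sigma^{-1}(0)$. For a divisor $\xi$ on a smooth curve $C\in|L|$, the point $\sigma(\OO_C(\xi))$ is the sum of $\xi$. The dual surface $\widehat{S}$ acts on $P$ by tensor products, and $\sigma$ is equivariant with respect to the isogeny
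\begin{equation}
  \label{isogeny}
  \phi\colon\widehat{S}\to\Pic^0(C)\to S.
\end{equation}
Thus $\sigma$ is a fiber bundle. In both cases, $P^s$ is smooth and irreducible.

Let $\mathcal{E}$ be the universal sheaf on $\mathcal{U}\times S$, and let $\lambda\in H^2(\mathcal{U};\Z)$ be the first Chern class of the line bundle $\det R\Gamma(S,\mathcal{E})$. Then $\wt(\lambda)=\chi$.

\begin{lemma}
  \label{classb}
  There is a unique class $b\in H^2(U;\Q/\Z)$ such that $\pi^*(b)=\overline{\lambda/\chi}$. It satisfies $\chi b=0$ and $[b]=\pm\alpha$, and $\beta(b)$ is a multiple of $\tau$.
\end{lemma}

\begin{proof}
  The class $\overline{\lambda/\chi}$ has weight $0\in\Q/\Z$, and it is killed by $\chi$ and by $\beta$. So everything except $[b]=\pm\alpha$ follows from Lemma \ref{weight}. Sheaves equipped with a trivialization of $\det R\Gamma$ form a $\mu_{|\chi|}$-gerbe over $U$ whose associated $\mathbb{G}_m$-gerbe is $\mathcal{U}$. Its pullback to $\mathcal{U}$ is the gerbe of $|\chi|$-th roots of $\det R\Gamma(S,\mathcal{E})^{\pm1}$, whose class is $\pm\lambda$ modulo $\chi$. Hence its class in $H^2(U;\Q/\Z)$ is $\pm b$ by uniqueness, and $[b]=\pm\alpha$.
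\end{proof}

\begin{lemma}
  \label{upper}
  We have $m\tau=0$.
\end{lemma}

\begin{proof}
  Since $c_1(H)$ is primitive, it takes the value $-1$ on some $\gamma\in H_2(S;\Z)$. The restriction of $\mathcal{E}$ to $BS^1\times S$ is the tensor product of a sheaf $F$ of rank zero with the universal line bundle. If $t$ is the first Chern class of the latter, then $c_2(\mathcal{E})$ restricts to $c_2(F)-t\,c_1(F)$. Hence the slant product $c_2(\mathcal{E})/\gamma$ has weight $m$, and we can apply Lemma \ref{weight}.
\end{proof}

Choose a line bundle $\ell$ on $C_0$ with Euler characteristic $\chi/m$, and let $W$ be the moduli space of stable bundles on $C_0$ of rank $m$ and determinant $\ell^{\otimes m}$. The direct image under $C_0\subset S$ defines a morphism
\begin{equation}
  \label{W}
  W\to P^s.
\end{equation}
The corresponding gerbe $\mathcal{W}$ is the stack of stable bundles on $C_0$ whose determinant defines the point $\ell^{\otimes m}$ of $\Pic(C_0)$.

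\begin{proposition}
  \label{order}
  For $(m,k)\ne(2,1)$, the order of $\tau\in H^3(N_v^s;\Z)$ is $m$.
\end{proposition}

\begin{proof}
  By Lemma \ref{upper}, we may assume $m\ge 2$. If $S$ is abelian, then $\sigma$ is constant on $W$, because the class of a bundle in $K_0(C_0)$ is determined by its rank and determinant. After twisting $\ell$ by an element of $\widehat{S}$, we may assume that \eqref{W} lands in $N_v^s$. So by Lemmas \ref{weight} and \ref{upper}, it suffices to show that every $y\in H^2(\mathcal{W};\Z)$ has weight divisible by $m$.

  Let $\mathcal{W}^{ss}\supset\mathcal{W}$ be the corresponding stack of semistable bundles, which is smooth and irreducible. By the Riemann-Roch theorem, the bundles having a subbundle of rank $i$ and of the same slope form a locus of codimension at least $i(m-i)k$. Hence the complement of $\mathcal{W}$ has codimension at least $(m-1)k\ge 2$, and $y$ extends to $\mathcal{W}^{ss}$. Since $\mathcal{W}^{ss}$ is connected, the weight can be computed from the scalar automorphisms of any of its points. At the point $\ell^{\oplus m}$, the map $BS^1\to\mathcal{W}^{ss}$ factors through the map $BS^1\to BU(m)$ induced by the inclusion of the center. The image of $H^2(BU(m);\Z)$ in $H^2(BS^1;\Z)=\Z$ is $m\Z$, and the claim follows.
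\end{proof}


\section{Cohomology of relative Jacobians}
\label{Jac}

This section compares the second cohomology of $P^s$ with that of the Hilbert scheme $S^{[d]}$. We first consider a single smooth connected projective curve $C$. Let $C^{(d)}$ be its symmetric product, and let $\mathcal{P}ic^d(C)$ be the stack of line bundles of degree $d$, whose homotopy type is the classifying space of the $S^1$-gauge group over $C$. The next lemma is classical. See \cite{BDH15} for a related comparison of Brauer groups.

\begin{lemma}
  \label{AJ}
  The map $C^{(d)}\to\mathcal{P}ic^d(C)$ given by $\xi\mapsto\OO_C(\xi)$ is a $d$-equivalence. For $d=2$, it is also an isomorphism on $H_2(-;\Z)$.
\end{lemma}

\begin{proof}
  Taking the fiber at a point $c\in C$ gives $\mathcal{P}ic^d(C)\simeq\Pic^d(C)\times BS^1$. The two components of our map are the Abel-Jacobi map and the class of the ample divisor $c+C^{(d-1)}$. They are compatible with the inclusions $C^{(e)}\to C^{(e+1)}$ given by adding $c$, which are $e$-equivalences by the Lefschetz hyperplane theorem. For large $e$, the space $C^{(e)}$ is a projective bundle of large rank over $\Pic^e(C)$, and the above divisor restricts to a hyperplane in each fiber. This proves the first statement. For $d=2$, the map on $H_2$ is therefore surjective. By Macdonald \cite{Mac62}, its source is free of rank $\binom{2g}{2}+1$, where $g$ is the genus of $C$. So is its target, and hence it is bijective.
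\end{proof}

Let $B\subset|L|$ be the open set of smooth curves, and let $J\subset P^s$ be the dense open set of line bundles on these curves. We use the incidence variety
\[
  Y=\{(\xi,C)\in S^{[d]}\times|L|\mid\xi\subset C\},
\]
which was studied for K3 surfaces by Kawai and Yoshioka \cite{KY00}. Let $Z\subset Y$ be the part over $B$. Then $Z$ and $J$ are smooth and proper over $B$, with fibers $C^{(d)}$ and $\Pic^d(C)$. The Abel-Jacobi map $a\colon Z\to J$ lifts to a map $\widetilde{a}\colon Z\to\mathcal{J}$ to the gerbe over $J$.

If $S$ is abelian, then $P$, $S^{[d]}$ and $Y$ map to $S$ by $\sigma$ and by the sum of $\xi$, and $a$ commutes with these maps. For $q\ge 1$, we indicate by the subscript $q$ the pullback along the multiplication by $q$ on $S$. If $S$ is a K3 surface, we only allow $q=1$, and the subscript has no effect. Throughout this section, we assume that
\begin{equation}
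  \label{cover}
  q=1\qquad\text{or}\qquad d\ge 3.
\end{equation}

\begin{lemma}
  \label{H2}
  For every abelian group $R$, the map
  \[
    \widetilde{a}^*\colon H^2(\mathcal{J}_q;R)\to H^2(Z_q;R)
  \]
  is an isomorphism.
\end{lemma}

\begin{proof}
  The map $\widetilde{a}$ is a map of homotopy fibrations over $B$. On the fibers, it is the pullback of the map in Lemma \ref{AJ} to a finite covering. A $3$-equivalence remains one on coverings, so by \eqref{cover} the map of fibers is an isomorphism on $H_i(-;\Z)$ for $i\le 2$. Hence the map of Serre spectral sequences with coefficients in $R$ is an isomorphism on $E_2^{s,i}$ for $i\le 2$ and all $s$, which implies the statement.
\end{proof}

Let $V\subset S^{[d]}$ be the open set of those $\xi$ for which $H^0(S,L)\to H^0(\xi,L)$ is surjective. It is nonempty because $d\le r$. The part $Y_V$ of $Y$ over $V$ is the projectivization of a vector bundle of rank $r-d+1$. Let $Y^\circ\subset Y_V$ be the open set on which $C$ is integral.

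\begin{lemma}
  \label{codim}
  \begin{enumerate}
    \item The variety $Z_q$ is birational to $S_q^{[d]}\times\PP^{r-d}$ over $S_q^{[d]}$.
    \item For $(m,k)\ne(2,1)$, the map $\Br(S_q^{[d]})\to\Br(Y_q^\circ)$ is an isomorphism.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $Y$ is the zero locus of a section of a vector bundle of rank $d$ on $S^{[d]}\times|L|$, each of its components has dimension at least $r+d$. By Brian\c{c}on \cite{Br77}, the subschemes of length $e$ supported at a given point of $S$ form a variety of dimension $e-1$. Stratifying by the support, we see that all fibers of $Y\to|L|$ have dimension at most $d$. Hence every component of $Y$ dominates $|L|$. Since $Z$ is irreducible, $Y$ is irreducible of dimension $r+d$. Thus $Z$ and $Y_V$ are dense open subsets of $Y$, which proves (1).

  The fibers of $Y$ over $S^{[d]}-V$ have dimension at least $r-d+1$, and their union has dimension at most $r+d-1$. Hence $S^{[d]}-V$ has codimension at least $2$. A non-integral curve in $|L|$ is a sum of two curves numerically equivalent to $m_1H$ and $m_2H$, where $m_1,m_2\ge 1$ and $m_1+m_2=m$. Such sums form a family of dimension $(m_1^2+m_2^2)k+2$ on a K3 surface. On an abelian surface the dimension is $(m_1^2+m_2^2)k$, because the line bundle of the first curve moves in a two-dimensional family and determines that of the second. In both cases, the codimension in $|L|$ is $2m_1m_2k-1$, which is at least $2$ for $(m,k)\ne(2,1)$. By the above bound on the fibers of $Y\to|L|$, the complement of $Y^\circ$ in $Y_V$ also has codimension at least $2$. These estimates persist on finite coverings, and so
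  \[
    \Br(S_q^{[d]})\cong\Br(V_q)\cong\Br((Y_V)_q)\cong\Br(Y^\circ_q).\qedhere
  \]
\end{proof}

The following proposition is the main step in the proofs of both theorems.

\begin{proposition}
  \label{key}
  Suppose that $\Brt(S_q^{[d]})=0$. Let $U$ be a smooth variety containing $J_q$ as a dense open subset, and suppose that one of the following holds:
  \begin{enumerate}
    \item $U$ is projective;
    \item $U=P_q^s$ and $(m,k)\ne(2,1)$.
  \end{enumerate}
  Then every element of $\Brt(U)$ is of the form $\beta(x)$ for a class $x\in H^2(U;\Q/\Z)$ whose restriction to $J_q$ is an integer multiple of $b$.
\end{proposition}

\begin{proof}
  Take any $x\in H^2(U;\Q/\Z)$. First, we show that $a^*(x)$ extends to some smooth projective compactification $\overline{Z}$ of $Z_q$. In case (1), it suffices to choose $\overline{Z}$ so that $a$ extends to a morphism $\overline{Z}\to U$. In case (2), we choose $\overline{Z}$ so that $Z_q\to S_q^{[d]}$ extends to $\overline{Z}$. For $(\xi,C)\in Y^\circ$, let $I_\xi\subset\OO_C$ be the ideal sheaf of $\xi$. Since $C$ is an integral Gorenstein curve, we have $\mathcal{E}xt^1_C(I_\xi,\OO_C)=0$, and so the duals $\mathcal{H}om_C(I_\xi,\OO_C)$ form a flat family. They are torsion free of rank one on $C$, hence stable. We thus get a morphism $Y_q^\circ\to U$ which agrees with $a$ on $Y_q^\circ\cap Z_q$. By Lemma \ref{codim} (2), the pullback of $[x]$ to $Y_q^\circ$ comes from a class in $\Br(S_q^{[d]})$. The pullback of this class to $\overline{Z}$ agrees with $[a^*(x)]$ on a dense open set, hence on $Z_q$. So $a^*(x)$ extends to $\overline{Z}$ by Lemma \ref{open} (2).

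  By Lemma \ref{codim} (1) and stable birational invariance, $\Brt(\overline{Z})=0$. Hence there is $y\in H^2(\overline{Z};\Q)$ such that $a^*(x)=\overline{y}|_{Z_q}$. Since $\wt(\lambda)\ne 0$, Lemmas \ref{weight} and \ref{H2} show that $a^*\colon H^2(J_q;\Q)\to H^2(Z_q;\Q)$ is injective and that
  \begin{equation}
    \label{decomposition}
    y|_{Z_q}=a^*(z)+c\,\widetilde{a}^*(\lambda)
  \end{equation}
  for some $z\in H^2(J_q;\Q)$ and $c\in\Q$.

  Next, we show that $z$ extends to $U$. By Deligne \cite[Th\'eor\`eme 2.3.5 and Corollaire 3.2.17]{D71}, maps induced by morphisms of varieties are strict for the weight filtration $\mathsf{W}_\bullet$, and $\mathsf{W}_2H^2$ of a smooth variety is the image of $H^2$ of any smooth compactification. Both $y|_{Z_q}$ and $\widetilde{a}^*(\lambda)$ lie in $\mathsf{W}_2H^2(Z_q;\Q)$, the latter being the first Chern class of an algebraic line bundle. So does $a^*(z)$ by \eqref{decomposition}. Since $a^*$ is injective and strict, $z$ lies in $\mathsf{W}_2H^2(J_q;\Q)$. A smooth compactification of $U$ is also one of $J_q$, so $z$ extends to a class $z'\in H^2(U;\Q)$.

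  Now replace $x$ by $x-\overline{z'}$, which does not change $\beta(x)$. By \eqref{decomposition} and Lemma \ref{H2} for $R=\Q/\Z$, we get
  \[
    \pi^*(x|_{J_q})=\overline{c\lambda}\quad\text{in}\quad H^2(\mathcal{J}_q;\Q/\Z).
  \]
  The left-hand side has weight zero, so $j=c\chi$ is an integer. Then the right-hand side equals $j\pi^*(b)$. Since $\pi^*$ is injective, $x|_{J_q}=jb$.
\end{proof}


\section{Torsion in the third cohomology of $N_v^s$}
\label{Tor}

This section deduces Theorem \ref{main1} from Proposition \ref{key}. Over an abelian surface, the purpose of the coverings is to split off the Albanese fibers.

\begin{lemma}
  \label{split}
  Let $S$ be abelian, and let $q$ be divisible by $d$ and by the degree of \eqref{isogeny}. Then there are isomorphisms
  \[
    P_q^s\cong N_v^s\times S\qquad\text{and}\qquad S_q^{[d]}\cong\Kum_{d-1}\times S.
  \]
\end{lemma}

\begin{proof}
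  The multiplication by $q$ factors as $\phi\circ\psi$ for an isogeny $\psi\colon S\to\widehat{S}$. The inverse of the first isomorphism is given by $(F,s)\mapsto(F\otimes\psi(s),s)$. The inverse of the second is given by $(\xi,s)\mapsto(\xi+(q/d)s,s)$, where $S$ acts on $S^{[d]}$ by translations.
\end{proof}

\begin{proposition}
  \label{reduction}
  Let $(m,k)\ne(2,1)$, and let $v$ be as in \eqref{model} with $d\ge 3$. If $S$ is abelian, suppose that $\Brt(\Kum_{d-1})=0$. Then $\Brt(N_v^s)$ is cyclic of order $m$ and generated by $\tau$.
\end{proposition}

\begin{proof}
  For a K3 surface, we take $q=1$, and $\Brt(S^{[d]})=0$ by \cite{Mar07}. For an abelian surface, we take $q$ as in Lemma \ref{split}. Since $\Kum_{d-1}$ is simply-connected, the K\"unneth theorem gives $\Brt(S_q^{[d]})=0$.

  By Proposition \ref{key} (2), every element of $\Brt(P_q^s)$ is $\beta(x)$ for some $x$ with $x|_{J_q}=jb$. The class $b$ is defined on the whole of $P_q^s$, so $\beta(x)=j\beta(b)$ by Lemma \ref{open} (1). This is a multiple of $\tau$ by Lemma \ref{classb}. For a K3 surface we have $P_q^s=N_v^s$, and for an abelian surface $N_v^s$ is a retract of $P_q^s$ by Lemma \ref{split}. Hence every element of $\Brt(N_v^s)$ is a multiple of $\tau$, whose order is $m$ by Proposition \ref{order}.
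\end{proof}

\begin{corollary}
  \label{Kum}
  For all $n\ge 1$, we have $\Brt(\Kum_{n-1})=0$.
\end{corollary}

\begin{proof}
  For $n=1$ and $n=2$, the variety is a point and a K3 surface. The case $n=3$ is Theorem 1 in the erratum to \cite{KM18}, and it is also covered by \cite{HV25}. For $n\ge 4$, the values $(m,k,d)=(1,n,3)$ satisfy \eqref{model}. So the case $n=3$ and Proposition \ref{reduction} give $\Brt(N_v^s)=0$. By Proposition \ref{deform}, $N_v^s$ is homeomorphic to $\Kum_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
  Let $m=1$. By Proposition \ref{deform}, we may replace $N_v^s$ with a Hilbert scheme of points on a K3 surface or with $\Kum_{k-1}$. These carry universal ideal sheaves, so $\tau=0$, and their topological Brauer groups vanish by \cite{Mar07} and Corollary \ref{Kum}.

  Let $m\ge 2$. We take $d=m$ if $m\ge 3$, and $d=4$ if $m=2$, in which case $k\ge 2$. Then \eqref{model} holds. By Corollary \ref{Kum}, Proposition \ref{reduction} applies and proves the statement for this Mukai vector. The statement for all Mukai vectors with the same $(m,k)$ follows from Proposition \ref{deform}.
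\end{proof}


\section{Torsion in the third cohomology of O'Grady's manifolds}
\label{OG}

This section treats $(m,k)=(2,1)$ and completes the proof of Theorem \ref{main2}. We take $d=2$ and $q=1$, so that
\[
  v=(0,2H,-2)\qquad\text{and}\qquad 2b=0.
\]
Let $X$ be the blow-up of $N_v$ along its reduced singular locus. By Lehn and Sorger \cite{LS06} and Perego and Rapagnetta \cite{PR13}, it is a hyper-K\"ahler manifold, of type OG10 if $S$ is a K3 surface and of type OG6 if $S$ is abelian. Let $\widetilde{P}$ be the same blow-up of $P$. It is a smooth projective variety containing $P^s$ as a dense open subset. For a K3 surface, $\widetilde{P}=X$. For an abelian surface, $\phi$ is twice an isomorphism, and there is a fiber bundle
\begin{equation}
  \label{bundle}
  X\to\widetilde{P}=(X\times\widehat{S})/G\to S,\qquad G=\ker\phi\cong(\Z/2)^4.
\end{equation}

The next lemma is analogous to what happens for the desingularized moduli spaces of rank two bundles on a curve; compare \cite{N89}.

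\begin{lemma}
  \label{ramified}
  The class $\alpha\in\Br(P^s)$ does not extend to $\widetilde{P}$.
\end{lemma}

\begin{proof}
  The curve $C_0$ has genus $2$, and we may take $\ell=\OO_{C_0}$ in \eqref{W}. By Narasimhan and Ramanan \cite{NR69}, $W$ is an open subset of $\PP^3$, and there is no universal bundle on $W\times C_0$ (see also \cite{R73}). Hence $\alpha\ne 0$ in $\Br(W)$. On the other hand, \eqref{W} extends to a morphism $\overline{W}\to\widetilde{P}$ from some smooth projective compactification of $W$. Since $\overline{W}$ is rational, $\Br(\overline{W})=0$. So every element of $\Br(\widetilde{P})$ vanishes on $W$.
\end{proof}

\begin{proposition}
  \label{Ptilde}
  We have $\Brt(\widetilde{P})=0$.
\end{proposition}

\begin{proof}
  By \cite{Mar07}, $\Brt(S^{[2]})=0$. So by Proposition \ref{key} (1), every element of $\Brt(\widetilde{P})$ is $\beta(x)$ for some $x$ such that $x|_J$ is $0$ or $b$. In the second case, $[x]$ agrees with $\pm\alpha$ on $J$ by Lemma \ref{classb}, hence on $P^s$. This contradicts Lemma \ref{ramified}. Thus $x|_J=0$, and $\beta(x)=0$ by Lemma \ref{open} (1).
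\end{proof}

This settles the type OG10. For the type OG6, we have to pass from the total space of \eqref{bundle} to its fiber. In the next two lemmas, $S$ is abelian.

\begin{lemma}
  \label{coinvariant}
  The group of coinvariants $H_2(X;\Z)_G$ is torsion free.
\end{lemma}

\begin{proof}
  Since $X$ is simply-connected, the homology Serre spectral sequence of \eqref{bundle} gives an exact sequence
  \[
    H_3(\widetilde{P};\Z)\to H_3(S;\Z)\to H_2(X;\Z)_G\to H_2(\widetilde{P};\Z).
  \]
  The last group is torsion free by Proposition \ref{Ptilde}, so it suffices to show that the first map is surjective. By Lemma \ref{codim} (1), the map $Z\to S^{[2]}$ has a rational section. For a general point $s_0\in S$, we can compose it with $s\mapsto\{s-s_0,s_0\}$ and with $a$, and we get a rational section of $\widetilde{P}\to S$. Hence a birational morphism from a smooth projective surface to $S$ factors through $\widetilde{P}$. Such a morphism has degree one, so it is surjective in homology.
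\end{proof}

Let $T$ be the torsion subgroup of $H_2(X;\Z)$.

\begin{lemma}
  \label{invariant}
  We have $H_2(X;\Z)=H_2(X;\Z)^G+T$.
\end{lemma}

\begin{proof}
  We use three known facts about $X$.
  \begin{enumerate}
    \item With respect to the Beauville-Bogomolov form, $H^2(X;\Z)$ is the orthogonal sum of $H^2(N_v;\Z)\cong v^\perp$ and $\Z\epsilon$, where $\epsilon^2=-2$ and $2\epsilon$ is the class of the exceptional divisor $D$, which is irreducible \cite{PR14}. Here $v^\perp=\mathbb{U}^3\oplus\Z\zeta$, where $\mathbb{U}$ is the hyperbolic plane and $\zeta^2=-2$.
    \item The group $\Gamma$ of automorphisms of $X$ acting trivially on $H^2(X;\Z)$ contains $G$ \cite{MW17}. In a smooth family of hyper-K\"ahler manifolds, these groups $\Gamma$ form a local system acting on the family \cite[Theorem 2.1]{HT13}.
    \item Every isometry of $H^2(X;\Z)$ which preserves the orientation of a positive definite $3$-space is a monodromy operator \cite{MR21}. This includes all integral reflections in vectors of negative square.
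  \end{enumerate}

  We identify $H_2(X;\Z)/T$ with the dual lattice
  \[
    H^2(X;\Z)^*=\mathbb{U}^3\oplus\Z\frac{\zeta}{2}\oplus\Z\frac{\epsilon}{2}.
  \]
  Let $\Lambda$ be the image of $H_2(X;\Z)^\Gamma$ in it. By (2), it suffices to show that $\Lambda$ is the whole lattice, and we know that $\Lambda$ is preserved by monodromy operators.

  Let $f\cong\PP^1$ be a general fiber of $D$ over its image in $N_v$. An element of $\Gamma$ fixes the pullback of an ample class on $N_v$, so it descends to $N_v$ and maps $f$ to another general fiber. Since $D$ is irreducible, the general fibers are integrally homologous. Thus the class of $f$ lies in $H_2(X;\Z)^\Gamma$. It is orthogonal to $v^\perp$, and $D\cdot f=-2$ by adjunction. Hence its image is $\epsilon/2$, and so $\epsilon/2\in\Lambda$.

  The reflection in $\epsilon-\zeta$ is integral and exchanges $\epsilon$ and $\zeta$, so $\zeta/2\in\Lambda$ by (3). For an isotropic vector $e\in\mathbb{U}^3$, the vector $\epsilon+e$ has square $-2$, and the reflection in it maps $\epsilon/2$ to $-\epsilon/2-e$. Hence $e\in\Lambda$. Since isotropic vectors span $\mathbb{U}^3$, the lemma follows.
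\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
  The statement depends only on the deformation type. The type $K3^{[n]}$ is covered by \cite{Mar07}, the type $\Kum_n$ by Corollary \ref{Kum}, and the type OG10 by Proposition \ref{Ptilde}.

  It remains to prove $T=0$ when $S$ is abelian. By Mongardi, Rapagnetta and Sacc\`a \cite{MRS18}, some projective manifold of type OG6 is the target of a dominant rational map of degree $2$ from a projective manifold of type $K3^{[3]}$. Resolving it, we get a morphism $h$ of degree $2$ whose source has trivial topological Brauer group. Since $h_*h^*=2$, it follows that $2T=0$.

  Let $I$ be the augmentation ideal of $\Z[G]$. By Lemmas \ref{coinvariant} and \ref{invariant}, we have
  \[
    T\subset I\cdot H_2(X;\Z)=I\cdot T.
  \]
  Since $G$ is a $2$-group, the image of $I$ in $(\Z/2)[G]$ is nilpotent. Therefore $T=0$.
\end{proof}

We close by returning to the stable locus, which was excluded from Theorem \ref{main1} for $(m,k)=(2,1)$.

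\begin{proposition}
  If $S$ is a K3 surface and $(m,k)=(2,1)$, then $\Brt(N_v^s)$ is cyclic of order $2$ and generated by $\tau$.
\end{proposition}

\begin{proof}
  By Proposition \ref{deform}, it suffices to treat the model of this section. The singular locus of $N_v$ is the symmetric square of the simply-connected fourfold $M_w$. By \cite{O99,LS06}, the preimage of the diagonal has codimension $3$ in $X$, and the rest $D^\circ$ of the exceptional divisor is a $\PP^1$-bundle over the complement of the diagonal. Hence $\pi_1(D^\circ)\cong\Z/2$, and the Gysin sequence gives an exact sequence
  \[
    H^2(X;\Q/\Z)\to H^2(N_v^s;\Q/\Z)\to H^1(D^\circ;\Q/\Z)\cong\Z/2.
  \]
  The first group is divisible by Proposition \ref{Ptilde}, and its image does not contain $b$ by Lemma \ref{ramified}. So this image has index $2$ and is the maximal divisible subgroup. Thus $\Brt(N_v^s)\cong\Z/2$ is generated by $\beta(b)$, which equals $\tau$ by Lemmas \ref{classb} and \ref{upper}.
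\end{proof}


\end{document}
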